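\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Impact of Higgs measurements and vacuum stability on the doublet content of light Higgs bosons in the NMSSM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive upper bounds on the doublet content of the light non-standard Higgs bosons of the $Z_3$-invariant NMSSM. The bounds are proved for the tree-level potential supplemented by the leading top--stop quartic term, without a scan and without an expansion in mixing angles. They hold for positive perturbative $\lambda$ and $\kappa$, any $\tan\beta\ge1$ and arbitrary soft trilinear terms, and either $h_1$ or $h_2$ may be the SM-like state. If the electroweak vacuum is the global minimum and $m_{H^\pm}\ge510$ GeV, every additional neutral Higgs boson lighter than $m_{H^\pm}-165$ GeV is mostly singlet. For a pseudoscalar much lighter than the doublet mass $M_A$, the mixing angle obeys $\tan\theta\le(145\ \mathrm{GeV})\,M_A/(M_A^2-m_{a_1}^2)$, and the constant cannot be lowered below 134 GeV. This replaces the 400 GeV threshold found in scans of the semi-constrained model by one that grows with the charged Higgs mass. Explicit points show that SM-like Higgs couplings alone do not force singlet dominance, even when $H^\pm$ is heavy.

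\medskip\noindent\emph{Keywords:} NMSSM; Higgs Sector; LHC Constraints; Vacuum Stability.
\end{abstract}

\section{Introduction}\label{intro}

The Run 2 combinations of ATLAS and CMS \cite{ATLAS,CMS} find that the 125 GeV Higgs boson couples as the Standard Model (SM) predicts. Additional light scalars remain possible, particularly if they are mostly gauge singlets. The Next-to-minimal supersymmetric standard model (NMSSM) \cite{EHT} provides one CP-even and one CP-odd state of this kind. At tree level they couple to SM fermions and gauge bosons only through their doublet components, so the size of these components controls their direct production.

Telba and Binjonaid \cite{TB} studied this question in the semi-constrained NMSSM, with a random scan over $0.4\le\lambda\le0.7$, $0.3\le\kappa\le0.7$, $\tan\beta\le10$ and $\mu\le1.5$ TeV. They concluded that the Higgs coupling data exclude a non-singlet $h_2$ or $a_1$ below 400 GeV, and that $h_2$ has a singlet component of at least 0.85 below 300 GeV. Their sample had no point with an SM-like $h_2$. Recent studies of the model, such as Refs.~\cite{Telba,Dong}, are also numerical, and a scan cannot exclude the regions that it misses.

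On the analytic side, the mixing angles are known in expansions around a heavy doublet \cite{MNZ} and near the alignment limit \cite{Carena}. It has also been argued that a light doublet-like pseudoscalar would require a light charged Higgs boson \cite{AD}. However, $m_{H^\pm}$ fixes only a diagonal entry of the CP-odd mass matrix, so that argument needs a bound on the off-diagonal entry. Deeper vacua have been examined analytically along special field directions \cite{FT,Kanehata,KST} and in the alignment limit \cite{Baum}, and numerically in general \cite{Beuria}. To our knowledge, none of these works bounds the doublet content in terms of the Higgs masses uniformly over the parameter space.

The purpose of this paper is to prove such bounds. The main new ingredient is an inequality obtained by reversing the sign of the singlet field, which limits a negative $A_\lambda$ in terms of the two pseudoscalar masses. The Higgs data limit a positive $A_\lambda$, and together the two limits confine the singlet--doublet mixing.

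Section~\ref{model} fixes the potential and the notation. Section~\ref{strategy} states the constraints and turns them into three inequalities. The bounds are derived in Section~\ref{results} and discussed in Section~\ref{conc}. The Appendix gives representative points that show how far they could be improved.

\section{The NMSSM Higgs sector and its parameters}\label{model}

The Higgs superpotential is $\lambda\widehat S\widehat H_u\cdot\widehat H_d+\frac13\kappa\widehat S^3$, and all parameters are real. For the neutral fields we use
\begin{align}
V={}&(m_{H_u}^2+\lambda^2|S|^2)|H_u|^2+(m_{H_d}^2+\lambda^2|S|^2)|H_d|^2+m_S^2|S|^2
+|\kappa S^2-\lambda H_uH_d|^2\nonumber\\
&+2\,\mathrm{Re}\Big(\tfrac13\kappa A_\kappa S^3-\lambda A_\lambda SH_uH_d\Big)
+\frac{M_Z^2}{4v^2}\big(|H_u|^2-|H_d|^2\big)^2+\frac{\delta\,|H_u|^4}{4v^2\sin^4\beta}.\label{V}
\end{align}
This is the tree-level potential \cite{EHT} plus the leading top--stop correction. As in Ref.~\cite{Barbieri}, the size $\delta$ of that correction is a free parameter. All our statements refer to Eq.~(\ref{V}).

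Dimensionful numbers are given in powers of GeV, with $v=174$, $M_Z=91.19$ and $M_W=80.4$. The electroweak vacuum is the stationary point $(H_u,H_d,S)=(v\sin\beta,v\cos\beta,v_S)$, and $V_0$ is its energy. We write
\[
s=\sin2\beta,\quad c=-\cos2\beta,\quad \mu=\lambda v_S,\quad K=\kappa v_S,\quad B=A_\lambda+K,\quad M_A^2=\frac{2\mu B}{s}.
\]
The charged Higgs mass is $m_{H^\pm}^2=M_A^2+M_W^2-\lambda^2v^2$.

The mass matrices simplify in the variables
\begin{equation}
y=\frac{\lambda vB}{M_A},\qquad r=\frac{\lambda\kappa v^2}{2},\qquad R=rs,\qquad j=\frac{\lambda v}{2\mu},
\end{equation}
which satisfy
\begin{equation}
\frac Ry=\frac{\lambda vK}{M_A},\qquad js=\frac{y}{M_A},\qquad 2jK=\kappa v.\label{ids}
\end{equation}
In particular, $A_\lambda\ge0$ is equivalent to $y^2\ge R$.

For the CP-even fields we use the Higgs basis $(\sin\beta\,H_u+\cos\beta\,H_d,\ \cos\beta\,H_u-\sin\beta\,H_d,\ S)$. The squared-mass matrix $M$ \cite{EHT,Carena} then has the entries
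\begin{align}
M_{11}&=M_Z^2c^2+\lambda^2v^2s^2+\delta, & M_{13}&=(\lambda^2v^2-y^2-R)/j,\nonumber\\
M_{12}&=(M_Z^2-\lambda^2v^2)sc+\delta\cot\beta, & M_{23}&=cM_A(y+R/y),\label{M}\\
M_{22}&=M_A^2+(M_Z^2-\lambda^2v^2)s^2+\delta\cot^2\beta, & M_{33}&=y^2-R+KA_\kappa+4K^2.\nonumber
\end{align}
A state with unit eigenvector $(O_1,O_2,O_3)$ has singlet component $O_3^2$. Its reduced couplings to vector bosons, up-type fermions and down-type fermions are
\begin{equation}
C_V=O_1,\qquad C_U=O_1+O_2\cot\beta,\qquad C_D=O_1-O_2\tan\beta.\label{C}
\end{equation}
Let $L$ be the lower right $2\times2$ block of $M$. By Cauchy's interlacing theorem, the smaller eigenvalue of $L$ is at most $m_{h_2}^2$.

The CP-odd matrix $P$, in the doublet--singlet basis, is
\begin{equation}
P_{11}=M_A^2,\qquad P_{12}=M_A(y-3R/y),\qquad P_{22}=y^2+3R-3KA_\kappa.\label{P}
\end{equation}
Let $\sin^2\theta$ be the doublet component of $a_1$, with $0\le\theta\le\pi/2$. For $m_{a_1}<M_A$,
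\begin{equation}
\tan\theta=\frac{|P_{12}|}{M_A^2-m_{a_1}^2},\qquad m_{a_2}^2=M_A^2+(M_A^2-m_{a_1}^2)\tan^2\theta.\label{theta}
\end{equation}

\section{Analytic strategy}\label{strategy}

We impose four constraints.
\begin{itemize}
\item[(C1)] $0<\lambda\le0.7$, $\kappa>0$, $\lambda^2+\kappa^2\le0.6$, $\tan\beta\ge1$, $\mu\ge100$ and $0\le\delta\le100^2$.
\item[(C2)] One CP-even state $h$ has $122\le m_h\le128$ and $|C_V(h)|\ge0.93$.
\item[(C3)] The electroweak vacuum is a global minimum of $V$.
\item[(C4)] $M_A\ge500$, which holds whenever $m_{H^\pm}\ge510$.
\end{itemize}
No range is imposed on $A_\lambda$ or $A_\kappa$, and no unification condition is used.

The coupling range in (C1) is wider than the usual perturbativity estimate $\lambda^2+\kappa^2\lesssim0.5$ \cite{Bomark}. The limit on $\delta$ corresponds to the customary ceiling of about 135 GeV on the MSSM Higgs mass \cite{Degrassi}. The mass window in (C2) is that of Ref.~\cite{TB}, which also requires a global minimum. The value 0.93 lies two standard deviations below the combined fit $1.035^{+0.051}_{-0.053}$ of Ref.~\cite{Gfitter}.

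With $m_*=158$, constraint (C1) gives
\begin{gather}
\lambda^2v^2<14836<122^2,\qquad r<4542,\qquad 4r<135^2,\qquad j\le0.609,\nonumber\\
M_{11}\le\max(M_Z^2,\lambda^2v^2)+\delta<m_*^2,\qquad M_{22}>M_A^2-81^2,\qquad |M_{12}|<14160.\label{num}
\end{gather}
By (C3), $M$ and $P$ are positive semidefinite. Since $m_{h_3}^2\ge M_{22}$, the state $h$ is either $h_1$ or $h_2$.

The entries $P_{12}$ and $M_{23}$ can be large compared with $vM_A$ only if $y$ is large or small. We exclude the first possibility with the Higgs data and the second with vacuum stability.

\subsection{Higgs-related constraints}

Positivity of $M$ is known to tie $M_A$ to $2\mu/\sin2\beta$ \cite{MNZ}. We need a version of this fact that is uniform in the parameters.

\begin{lemma}\label{upper}
If (C1)--(C4) hold and $A_\lambda\ge0$, then $y^2\le145^2+1.07R$.
\end{lemma}

\begin{proof}
Put $U=y^2+R$ and $w=U-\lambda^2v^2=-jM_{13}$.

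\emph{Case $h=h_1$.} Equations (\ref{M}) and (\ref{P}) give $M_{33}+\frac13P_{22}=4K^2+\frac43y^2$. Since $\det P\ge0$, we have $P_{22}\ge y^2-6R$. Using $\lambda v<m_h$,
\[
M_{33}-m_h^2\le4K^2+y^2+2R-m_h^2\le4K^2+w+R.
\]
Also $M_{11}-m_h^2\le\Delta\equiv\Delta_0+\lambda^2v^2s^2$, where $\Delta_0=3436>M_Z^2+100^2-122^2$. The matrix $M-m_h^2$ is positive semidefinite, so $M_{13}^2\le(M_{11}-m_h^2)(M_{33}-m_h^2)$. Multiplying by $j^2$ gives
\[
w^2\le\alpha^2+\gamma(w+R),\qquad \alpha=\kappa v\sqrt\Delta\ge2R,\qquad\gamma=j^2\Delta.
\]
If $w>\alpha+\gamma$, then $w(w-\gamma)>\alpha^2+\alpha\gamma\ge\alpha^2+\gamma R$, a contradiction. Hence $w\le\alpha+\gamma$.

Now $\alpha\le\kappa v\sqrt{\Delta_0}+2R$, and Eq.~(\ref{ids}) gives $\gamma=j^2\Delta_0+\lambda^2v^2y^2/M_A^2$. With $\mu\ge100$ we obtain
\[
y^2\Big(1-\frac{\lambda^2v^2}{M_A^2}\Big)\le1.0859\,\lambda^2v^2+58.62\,\kappa v+R.
\]
The sum of the first two terms on the right increases with $\lambda$ and with $\kappa$. Along the arc $\lambda^2+\kappa^2=0.6$, $\kappa^2\ge0.11$, it decreases with $\kappa$. Its maximum under (C1) is therefore at $\lambda=0.7$, $\kappa^2=0.11$, where it is below 19500. The bracket on the left exceeds 0.94, and the claim follows.

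\emph{Case $h=h_2$.} Let $(O_1,O_2,O_3)$ be the eigenvector of $h$, and put $G=M_{22}-m_h^2>227000$. Eliminating $O_2$ between the last two rows of the eigenvalue equation gives
\[
\Big(M_{13}-\frac{M_{12}M_{23}}G\Big)O_1=-\sigma O_3,\qquad\sigma=M_{33}-m_h^2-\frac{M_{23}^2}{G}.
\]
Interlacing gives $\sigma\le0$, while $\det L\ge0$ gives $\sigma\ge-m_h^2[1+M_{23}^2/(GM_{22})]$. By (C2), $|O_3/O_1|<0.396$. Therefore
\[
w\le\frac{jM_{23}|M_{12}|}{G}+0.396\,jm_h^2\Big(1+\frac{M_{23}^2}{GM_{22}}\Big).
\]
In the first term $jM_{23}=cU/s$. Since $\cot\beta=s/(1+c)$, we have $(c/s)|M_{12}|\le M_Z^2+\delta/2<13320$, so this term is below $0.059\,U$.

In the second term $0.396\,jm_h^2<3960$. The condition $y^2\ge R$ gives $M_{23}^2\le2UM_A^2$, and (C4) gives $M_A^2/(GM_{22})<4.53\times10^{-6}$. This term is thus below $3960+0.036\,U$. Altogether $0.905\,U<14836+3960$, so $y^2<U<145^2$.
\end{proof}

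\subsection{Vacuum constraints}

Suppose now that $A_\lambda<0$. Define $k>s$ and $p>0$ by
\begin{equation}
k=\frac{sK}{B},\qquad p(p+1)=k(k-s).\label{kp}
\end{equation}
Then
\begin{equation}
y=s\sqrt{r/k},\qquad \frac Ry=\sqrt{rk},\qquad v_S^2=\frac{kv^2M_A^2}{4r},\qquad 2\mu A_\lambda=(s-k)M_A^2.\label{kids}
\end{equation}
For either sign of $A_\lambda$ we also define the mass scale
\begin{equation}
\ell=\frac{m_*\,m_{a_1}m_{a_2}}{3M_A\sqrt{M_A^2-m_*^2}}.\label{ell}
\end{equation}

\begin{lemma}\label{flip}
If (C1), (C3) and (C4) hold and $A_\lambda<0$, then $rp^2/k\le\ell^2$.
\end{lemma}

\begin{proof}
Take $H_u$ and $H_d$ real, and set
\begin{equation}
n=\cos\beta\,H_u-\sin\beta\,H_d,\qquad X=H_u^2-v^2\sin^2\beta,\qquad Y=H_d^2-v^2\cos^2\beta.\label{nXY}
\end{equation}
At $S=v_S$ we have
\[
V-V_0=M_A^2n^2+Q,\qquad 4v^2Q=M_Z^2(X-Y)^2+4\lambda^2v^2XY+\frac{\delta X^2}{\sin^4\beta}.
\]
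Indeed, the two sides have the same quartic terms and the same coefficient of $H_uH_d$. Their difference is affine in $X$ and $Y$ and vanishes to first order at the vacuum, so it is zero.

Replacing $v_S$ by $-v_S$ adds $4\mu A_\lambda H_uH_d-\frac43KA_\kappa v_S^2$ to $V$. To eliminate $A_\kappa$, put $D=m_{a_1}^2m_{a_2}^2/M_A^2$. Equations (\ref{P}) and (\ref{kids}) give
\[
D=\frac{\det P}{M_A^2}=-3KA_\kappa-9r(k-s).
\]
At $S=-v_S$ we therefore find
\begin{equation}
V-V_0=v^2M_A^2\Big[\frac{kD}{9r}+p(p+1)\Big]
+M_A^2\Big[\cos^2\!\beta\,H_u^2+\sin^2\!\beta\,H_d^2-(2k-s)H_uH_d\Big]+Q.\label{minus}
\end{equation}
The quadratic form in the second bracket has trace 1 and determinant $-k(k-s)$, so its eigenvalues are $-p$ and $1+p$. The unit eigenvector $(e_u,e_d)$ for $-p$ satisfies $e_u^2-e_d^2=c/(1+2p)$. Choose
\[
(H_u,H_d)=v\sqrt{1+\tau}\,(e_u,e_d),\qquad\tau=2pM_A^2/m_*^2\ge2p.
\]
Then $X+Y=\tau v^2$ and $X-Y=z\tau v^2$, where $z=c(\tau-2p)/[\tau(1+2p)]$ lies in $[0,c]$. Consequently
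\[
Q=\frac{\tau^2v^2}{4}\Big[M_Z^2z^2+\lambda^2v^2(1-z^2)+\delta\Big(\frac{1+z}{1+c}\Big)^2\Big]\le\frac{\tau^2v^2m_*^2}{4}.
\]
Inserting this in Eq.~(\ref{minus}) and using (C3),
\[
0\le\frac{V-V_0}{v^2M_A^2}\le\frac{kD}{9r}-p^2\,\frac{M_A^2-m_*^2}{m_*^2},
\]
which is the claim.
\end{proof}

The test configuration used here is in general neither $D$-flat nor $F$-flat, unlike those of Refs.~\cite{Kanehata,KST}. Our last inequality is a form of the known requirement that the vacuum should not lie above the origin \cite{FT}.

\begin{lemma}\label{origin}
If (C1), (C3) and (C4) hold, then $M_{33}\ge K^2-3\lambda^2v^2-3\kappa^2v^2m_*^2/(4K^2)$.
\end{lemma}

\begin{proof}
Let $V_i$ be the part of $V$ of degree $i$, evaluated at the vacuum. Stationarity gives $2V_2+3V_3+4V_4=0$, so $V_0=-\frac12V_3-V_4$. Explicitly,
\[
\frac{V_3}{v_S^2}=\tfrac23KA_\kappa-2(y^2-R),\qquad\frac{V_4}{v_S^2}=K^2+\lambda^2v^2-2R+j^2M_{11}.
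\]
Thus $V_0\le0$ reads $\frac13KA_\kappa\ge y^2+R-\lambda^2v^2-K^2-j^2M_{11}$. Substitute this in $M_{33}$, drop the positive term $4y^2+2R$, and use $j=\kappa v/(2K)$.
\end{proof}

\section{Analytic results}\label{results}

Constraints (C1)--(C4) are assumed throughout this section.

\subsection{Doublet and singlet components}

\subsubsection*{The light CP-odd state}

\begin{theorem}\label{odd}
If $m_{a_1}<M_A$, then, with $\ell$ given by Eq.~(\ref{ell}),
\begin{equation}
\tan\theta\le\frac{\varepsilon M_A}{M_A^2-m_{a_1}^2},\qquad
\varepsilon=\max\Big\{145,\ 2\ell+\sqrt{\ell^2+135^2}\Big\}.\label{main}
\end{equation}
\end{theorem}

\begin{proof}
By Eq.~(\ref{theta}) we must show that $|y-3R/y|\le\varepsilon$. If $y^2\ge3R$, Lemma~\ref{upper} gives $(y-3R/y)^2\le y^2-3R\le145^2$. If $R\le y^2\le3R$, then $0\le3R/y-y\le2\sqrt R<135$.

In the remaining case $A_\lambda<0$, and $|y-3R/y|=(3k-s)\sqrt{r/k}$. We claim that
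\begin{equation}
3k-s\le2p+\sqrt{p^2+4k}.\label{alg}
\end{equation}
Fix $p$. Since $s=k-p(p+1)/k$ lies in $[0,1]$, $k$ lies between $k_0=\sqrt{p(p+1)}$ and $p+1$. The left side of (\ref{alg}) minus the right side is
\[
f(k)=2k+\frac{p(p+1)}k-2p-\sqrt{p^2+4k}.
\]
This function is convex, so it suffices to check the two endpoints. One has $f(p+1)=0$. The inequality $f(k_0)\le0$ is equivalent to $p(12p+9)\le(12p+4)k_0$, which holds because
\[
(p+1)(12p+4)^2-p(12p+9)^2=24p^2+31p+16>0.
\]
Multiplying (\ref{alg}) by $\sqrt{r/k}$ and applying Lemma~\ref{flip} gives $|y-3R/y|\le2\ell+\sqrt{\ell^2+4r}\le\varepsilon$.
\end{proof}

The mass $m_{a_2}$ can be removed from the bound. Let $F(t)$ be the right side of the inequality in (\ref{main}), with $m_{a_2}$ taken from Eq.~(\ref{theta}) at $\tan\theta=t$. Writing $u=m_{a_1}^2/M_A^2$,
\begin{equation}
F(t)=\frac{\varepsilon}{M_A(1-u)},\qquad\ell=\frac{m_*}{3}\sqrt{\frac{u\,[1+t^2(1-u)]}{1-m_*^2/M_A^2}}.\label{F}
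\end{equation}
The theorem says that $\tan\theta\le F(\tan\theta)$, and $F(t)/t$ is strictly decreasing. Hence
\begin{equation}
F(t_0)<t_0\quad\Longrightarrow\quad\tan\theta<t_0.\label{test}
\end{equation}
For $t_0\le1$, $F(t_0)$ increases with $m_{a_1}$ and decreases with $M_A$. One evaluation therefore covers all lighter pseudoscalars and all heavier doublets. For $t_0\le1$ we also have $u[1+t_0^2(1-u)]\le1$, so $\ell<55.6$ and $\varepsilon<258$.

\subsubsection*{The light non-SM CP-even state}

Let $\phi$ be whichever of $h_1$ and $h_2$ is not $h$, and let $(O_1,O_2,O_3)$ now denote its eigenvector.

\begin{theorem}\label{even}
If $m_\phi\le M_A-155$, then
\begin{equation}
O_1^2\le1-C_V(h)^2,\qquad\frac{|O_2|}{\sqrt{1-O_2^2}}\le\frac{160\,M_A}{M_A^2-m_\phi^2-81^2}.\label{scalar}
\end{equation}
\end{theorem}

\begin{proof}
The first inequality is the familiar sum rule that follows from orthogonality. For the second we first show that
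\begin{equation}
M_{23}^2\le24200\,M_A^2.\label{M23}
\end{equation}
If $A_\lambda\ge0$, Lemma~\ref{upper} and $R<4542\,s$ give
\[
M_{23}^2/M_A^2\le c^2(y^2+3R)\le(1-s^2)(21025+18490\,s)<24200,
\]
where the cubic has its maximum at $s\simeq0.31$.

If $A_\lambda<0$, then $M_{23}^2/M_A^2=rc^2(k+s)^2/k$. For $k\le1$ this is at most $4r$, because $s<k$. For $k>1$ it is at most $r(k+1/k)$, because $c(k+s)\le ck+s\le\sqrt{k^2+1}$. Since $5.2\,r<24200$, Eq.~(\ref{M23}) holds for $k\le5$.

Suppose that (\ref{M23}) fails for some $k>5$. By Eqs.~(\ref{ids}) and (\ref{kids}),
\[
24200\,M_A^2<M_{23}^2\le1.04\,rkM_A^2=1.04\,\lambda^2v^2K^2<15430\,K^2.
\]
Thus $K^2>1.56\,M_A^2\ge390000$, and Lemma~\ref{origin} gives $M_{33}>K^2-45400>0.883\,K^2$. Both $m_h$ and $m_\phi$ are at most $M_A-155$, so
\[
M_{22}-m_{h_2}^2>124000,\qquad M_{33}-m_{h_2}^2>M_{33}-M_A^2>0.24\,K^2.
\]
The product of these two quantities exceeds $29000\,K^2>M_{23}^2$. Then $L-m_{h_2}^2$ is positive definite, which contradicts interlacing. This proves (\ref{M23}).

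By Eq.~(\ref{num}) and (C4), $M_{12}^2<803\,M_A^2$, so $M_{12}^2+M_{23}^2<160^2M_A^2$. The second row of the eigenvalue equation and the Cauchy--Schwarz inequality now give
\[
(M_{22}-m_\phi^2)|O_2|=|M_{12}O_1+M_{23}O_3|\le160\,M_A\sqrt{1-O_2^2}.
\]
The result follows from $M_{22}>M_A^2-81^2$.
\end{proof}

\subsubsection*{The singlet threshold}

\begin{corollary}\label{cor}
Every neutral Higgs boson other than $h$ with mass $m\le M_A-155$ GeV is more than half singlet. In particular, this holds if $m\le m_{H^\pm}-165$ GeV.
\end{corollary}

\begin{proof}
The states $a_2$ and $h_3$ are too heavy to satisfy the hypothesis. By (C4), $M_A^2-m^2>261\,M_A$. For $a_1$ this gives $F(1)<258/261$, so $\tan\theta<1$. For $\phi$, the last ratio in (\ref{scalar}) is below 0.65, so $O_1^2+O_2^2<0.14+0.30$. Finally, $m_{H^\pm}-M_A\le M_W^2/(2M_A)<7$.
\end{proof}

Table~\ref{tab} evaluates the bounds for two lower limits on $m_{H^\pm}$. The first, 670 GeV, is the current 95\% CL limit from $\bar B\to X_s\gamma$ in the type-II two-Higgs-doublet model \cite{Misiak}. Superpartner loops can shift that limit, so we use it only as a reference value.

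\begin{table}[ht]
\centering
\begin{tabular}{c ccc ccc}
\toprule
&\multicolumn{3}{c}{$m_{H^\pm}\ge670$ GeV}&\multicolumn{3}{c}{$m_{H^\pm}\ge1$ TeV}\\
\cmidrule(lr){2-4}\cmidrule(lr){5-7}
Mass up to (GeV)&$\tan\theta$&$\sin^2\theta$&$O_2^2$&$\tan\theta$&$\sin^2\theta$&$O_2^2$\\
\midrule
100&0.24&0.055&0.059&0.15&0.023&0.026\\
200&0.29&0.078&0.068&0.17&0.029&0.028\\
300&0.36&0.115&0.087&0.19&0.035&0.031\\
400&0.50&0.200&0.130&0.22&0.047&0.036\\
500&0.82&0.403&0.248&0.26&0.064&0.045\\
\bottomrule
\end{tabular}
\caption{Upper bounds for $a_1$ ($\tan\theta$, $\sin^2\theta$) and for $\phi$ ($O_2^2$). They follow by substituting $M_A=665$ or $996$ in Eqs.~(\ref{test}) and (\ref{scalar}). For example, $M_A=665$, $m_{a_1}=400$ and $t_0=0.5$ give $\ell\simeq35.1$, $\varepsilon\simeq209.7$ and $F\simeq0.494$.}
\label{tab}
\end{table}

The singlet component of $\phi$ is at least $C_V(h)^2-O_2^2$, so it responds directly to better coupling measurements. As an illustration take $|C_V(h)|\ge0.97$, about two standard deviations below the two-parameter fit of Ref.~\cite{Nature}, and $m_{H^\pm}\ge670$ GeV. The singlet component then exceeds 0.85 up to 300 GeV and 0.81 up to 400 GeV. The first figure is the one observed in Ref.~\cite{TB}, and it now holds at every point that satisfies these conditions.

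\subsection{Reduced couplings}

The tree-level reduced couplings of $a_1$ are $|C_U|=\sin\theta\cot\beta$ and $|C_D|=\sin\theta\tan\beta$. The $\sin^2\theta$ columns of Table~\ref{tab} therefore bound its quark-induced gluon-fusion rate, relative to a pure doublet with the same mass and $\tan\beta$. The couplings of $\phi$ are bounded through Eqs.~(\ref{C}) and (\ref{scalar}).

Theorem~\ref{odd} can also be read in reverse. If $\theta\ne0$ and $m_{a_1}<M_A$, take $t_0=\sin\theta=\sqrt{|C_UC_D|}$. Then $t_0\le1$ and $t_0\le\tan\theta$, so Eq.~(\ref{test}) requires $t_0\le F(t_0)<258/(M_A-m_{a_1})$. Under (C1)--(C3) alone we conclude that
\begin{equation}
M_A\le\max\Big\{500\ \mathrm{GeV},\ m_{a_1}+\frac{258\ \mathrm{GeV}}{\sqrt{|C_UC_D|}}\Big\}.
\end{equation}
A measurement of the fermion couplings of a light pseudoscalar would thus place an upper limit on the charged Higgs mass.

\section{Discussion and Conclusion}\label{conc}

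We have shown that a neutral non-SM Higgs boson of the NMSSM is mostly singlet whenever it lies at least 165 GeV below the charged Higgs boson, given (C1)--(C4). This extends the conclusion of Ref.~\cite{TB} in three ways. It holds at every point of a domain that includes small $\lambda$ and $\kappa$, unbounded $\mu$ and $\tan\beta$, and arbitrary high-scale boundary conditions. It covers the ordering in which $h_2$ is SM-like. It also raises the threshold from 400 GeV to more than 500 GeV for $m_{H^\pm}\ge670$ GeV, and to 835 GeV for $m_{H^\pm}\ge1$ TeV.

For a light pseudoscalar the bound is close to optimal. When $m_{a_1}\ll M_A$ one has $\varepsilon=145$ GeV, and the Appendix shows that no constant below 134 GeV is valid. At $m_{H^\pm}=670$ GeV, the largest possible doublet component of $a_1$ lies between 0.037 and 0.055 for $m_{a_1}=100$ GeV. For $m_{a_1}=400$ GeV it lies between 0.08 and 0.20, and we have not closed this wider gap. These are worst-case values, and they exceed the nearly vanishing components seen in the scan of Ref.~\cite{TB}.

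The Appendix also shows what enforces singlet dominance. Point I has a stable vacuum and Higgs couplings within 8\% of the SM, yet both $h_2$ and $a_1$ are doublet-like and lighter than 400 GeV. Point II has $m_{H^\pm}\simeq800$ GeV and couplings within about 2\% of the SM, yet its 353 GeV pseudoscalar is mostly doublet. Of our four constraints, Point I violates only (C4) and Point II only (C3), so neither can be dropped.

Our proofs are exact for the potential (\ref{V}). They do not include singlet-sector loops, stop threshold terms beyond $|H_u|^4$, or the shift to pole masses, and these effects will change the numerical constants. Negative $\kappa$, CP violation and long-lived metastable vacua are not covered. The last case deserves further study, since a doublet-like pseudoscalar far below a heavy $H^\pm$ would indicate, within this framework, that the electroweak vacuum is not the ground state.

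\section*{Appendix}

\subsection*{A family that nearly saturates the bound}

We work near the $R$-symmetric limit, in which $a_1$ is known to be naturally light \cite{DM}. Within (C1), take
\[
1<\tan\beta\le\tfrac32,\qquad\lambda=\kappa s,\qquad A_\lambda=0,\qquad A_\kappa=-aK\quad(0<a\le1),\qquad cM_A\ge\lambda v.
\]
Then $M_A^2=2K^2$, $M_{13}=0$, $P_{12}=-\sqrt2\,\lambda vM_A$ and $\det P=\frac32aM_A^4$. Therefore
\begin{equation}
\tan\theta=\frac{\sqrt2\,\lambda v\,M_A}{M_A^2-m_{a_1}^2}.\label{family}
\end{equation}
As $a$ grows from 0 to 1, $m_{a_1}$ rises continuously from zero to a value at which $a_1$ is mostly doublet.

We first prove (C3). Replacing each field by its modulus does not increase $V$, so we may take the fields non-negative. Put $\omega=S^2-v_S^2$ and $\zeta=H_uH_d-\frac12sv^2$, and use the variables (\ref{nXY}). Comparing coefficients as in Lemma~\ref{flip},
\begin{align*}
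V-V_0={}&(M_A^2-\lambda^2v^2)n^2+\lambda^2\omega(X+Y)+(\kappa\omega-\lambda\zeta)^2+\frac{M_Z^2}{4v^2}(X-Y)^2\\
&+\frac{\delta X^2}{4v^2\sin^4\beta}-\frac a3\kappa^2v_S(2S+v_S)(S-v_S)^2.
\end{align*}
The last term is at least $-\frac a3\kappa^2\omega^2$, because $v_S(2S+v_S)\le(S+v_S)^2$. Substitute $X+Y=2n^2+c(X-Y)+2s\zeta$, use $2\lambda^2\omega\ge-s^2M_A^2$ in the coefficient of $n^2$, and complete the squares in $\zeta$ and $X-Y$. The result is
\[
V-V_0\ge(c^2M_A^2-\lambda^2v^2)n^2+\kappa^2\omega^2\Big(1-c^4-\frac{\lambda^2v^2s^2c^2}{M_Z^2}-\frac a3\Big)\ge0,
\]
since $c\le5/13$ and $\lambda^2\le0.3$.

Next let $\lambda\ge0.525$ and $M_A\ge500$. The eigenvalues of $L$ exceed $2.4\times10^5$, while $|M_{12}|<10100$ and $8300<M_{11}-\delta<9100$. Hence $m_{h_1}^2$ lies within 500 of $M_{11}$, and $|C_V(h_1)|>0.99$. By continuity some $\delta\in[0,100^2]$ gives $m_{h_1}=125$, and all four constraints hold.

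For $\tan\beta=3/2$ and $\lambda=0.525$, the constant in Eq.~(\ref{family}) is 129 GeV. This yields the lower values 0.037 and 0.08 quoted in Section~\ref{conc}. For $\tan\beta\to1$ and $\lambda^2\to0.3$, with $M_A$ large enough, the constant tends to 134.8 GeV.

\subsection*{Two representative points}

The following entries are obtained from Eqs.~(\ref{M}) and (\ref{P}). Point I belongs to the family above, so its vacuum is a global minimum. Point II is a local minimum that satisfies (C1), (C2) and (C4), and by Corollary~\ref{cor} it cannot be a global one. These points test our hypotheses, and we do not claim that they pass flavor or direct-search limits.

\begin{center}
\begin{tabular}{lcc}
\toprule
Entry&Point I&Point II\\
\midrule
$\lambda,\ \kappa,\ \tan\beta$&$0.48,\ 0.52,\ 1.5$&$0.4,\ 0.6,\ 2$\\
$\mu,\ A_\lambda,\ A_\kappa$ (GeV)&$240,\ 0,\ -260$&$2000,\ -2872,\ -95$\\
$\delta$ (GeV$^2$)&8800&9900\\
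$M_{11},M_{22},M_{33}$ ($10^3$ GeV$^2$)&$15.97,\ 140.3,\ 202.8$&$15.99,\ 644.7,\ 35712$\\
$M_{12},M_{13},M_{23}$ ($10^3$ GeV$^2$)&$6.34,\ 0,\ 16.70$&$6.62,\ 104.2,\ 130.6$\\
$P_{11},P_{22},P_{12}$ ($10^3$ GeV$^2$)&$135.2,\ 216.8,\ -43.4$&$640.0,\ 863.8,\ -617.5$\\
$m_{h_1},\ m_{h_2}$ (GeV)&$125,\ 369$&$125,\ 803$\\
$m_{a_1},\ m_{H^\pm}$ (GeV)&$341,\ 367$&$353,\ 801$\\
$C_V,\ C_U,\ C_D$ of $h_1$&$0.999,\ 0.964,\ 1.076$&$1.000,\ 0.995,\ 1.020$\\
Doublet component of $h_2$&0.94&1.00\\
Doublet component of $a_1$&0.84&0.59\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
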